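\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{The hyperbolic quadric $\Q^+(9,5)$ has no ovoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$ and $4\le n\le p+1$, every ovoid of $\Q^+(2n-1,p)$ is shown to lie on a hypersurface of degree $p-n+2$ that does not contain the quadric. It follows that $\Q^+(2n-1,5)$ has an ovoid if and only if $n\le 4$. In addition, for every $q>2$ a $(q^2+q+1)$-ovoid of $\Q(8,q)$ that admits $\PGL(3,q)$ and spans $\PG(8,q)$ is constructed, which proves a conjecture of Pavese and Zou.
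\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $q$ be a power of a prime $p$. A finite classical polar space consists of the subspaces of a projective space over $\F_q$ that are totally singular for a non-singular quadratic form, or totally isotropic for a non-degenerate alternating or Hermitian form. Its maximal subspaces are the {\it generators}, and their vector space dimension is the {\it rank}. An {\it $m$-ovoid} is a set of points that meets each generator in exactly $m$ points, and an {\it ovoid} is a $1$-ovoid.

The basic question about ovoids is which polar spaces have one. No example of rank greater than $4$ is known, and Shult suggested that there is none (see the introduction of \cite{BDI}). Projection from a point off an ovoid gives an ovoid in rank one less \cite{Kantor}, so rank $5$ is the decisive case. It was settled by Thas \cite{Thas81} for symplectic spaces, elliptic quadrics and the Hermitian varieties $\cH(2n,q^2)$. Parabolic quadrics were excluded by Thas for $q$ even and by Gunawardena and Moorhouse \cite{GM} for $q$ odd. This leaves $\Q^+(2n-1,q)$ and $\cH(2n-1,q^2)$.

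The quadric $\Q^+(7,q)$ has ovoids when $q$ is even or $q\not\equiv 1\pmod 3$ \cite{Kantor}, and when $q$ is prime \cite{CKW}. In the other direction, Blokhuis and Moorhouse \cite{BM} showed by a $p$-rank argument that $\Q^+(2n-1,q)$ can have an ovoid only if
\begin{equation}\label{BM}
p^{n-1}\le \binom{2n+p-2}{2n-1}-\binom{2n+p-4}{2n-1}.
\end{equation}
This rules out $\Q^+(9,q)$ for $p=2,3$, and $\Q^+(11,q)$ for $p=5,7$. For $n=p=5$ it reads $625\le 660$, and the exact $p$-rank found by Arslan and Sin \cite{AS} gives no improvement there. Further results are in \cite{BDI,BBIR}. To the best of our knowledge, the problem for $\Q^+(9,q)$ has not been decided over any field of characteristic at least $5$.

In this paper we decide the smallest open case: $\Q^+(9,5)$ has no ovoid (Theorem \ref{five}). We deduce this from a general property of ovoids over prime fields. If $4\le n\le p+1$, then every ovoid of $\Q^+(2n-1,p)$ satisfies an equation of degree $p-n+2$ that is not a multiple of the equation of the quadric (Theorem \ref{main}). The proof of \eqref{BM} uses only that the points of an ovoid are pairwise non-collinear. We also use that every generator is met, which forces many power sums over the ovoid to vanish. Polynomial identities of a similar kind were used for parabolic quadrics by Ball \cite{Ball} and by Ball, Govaerts and Storme \cite{BGS}. The new step is to show that a certain power sum in two vector variables is divisible by the $(n-3)$-rd power of the bilinear form. The quotient gives the equation.

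Our second result concerns $m$-ovoids. Pavese and Zou \cite{PZ} constructed a $(q^2+q+1)$-ovoid of $\Q^+(7,q)$, $q\equiv 1\pmod 3$, from $3\times 3$ matrices. After a computer search for $q\le 5$ in the same model, they conjectured that for every $q>2$ the quadric $\Q(8,q)$ has a $(q^2+q+1)$-ovoid lying in no hyperplane. We prove this with examples that admit their group $\PGL(3,q)$ (Theorem \ref{constr}).

Section \ref{sec_pre} collects the algebraic tools. The results on ovoids are proved in Section \ref{sec_main}, and the $(q^2+q+1)$-ovoids are constructed in Section \ref{sec_constr}. In Section \ref{concluding} we discuss sharpness, relate $\Q^+(9,q)$ to two other open cases, and state what our method leaves open.

\section{Preliminaries}\label{sec_pre}

In this section and the next, $p$ is an odd prime, $K$ is an algebraic closure of $\F_p$, and $n\ge 4$. Objects defined over $\F_p$ are called {\it rational}.

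\subsection{Polynomials over $\F_p$}
We shall use three standard facts.

\begin{lemma}\label{poly}
Let $f\in K[t_1,\dots,t_m]$.
\begin{enumerate}
\item[(i)] If $f$ has degree at most $p-1$ in each variable and vanishes on $\F_p^m$, then $f=0$.
\item[(ii)] If $\deg f<m(p-1)$, then $\sum_{a\in\F_p^m}f(a)=0$.
\item[(iii)] If $f$ is homogeneous of degree $e<p$, then $f$ is a linear combination of $e$-th powers of linear forms.
\end{enumerate}
\end{lemma}

\subsection{Pairs of singular vectors}
Let $V=K^{2n}$, with coordinates $x_1,\dots,x_n,y_1,\dots,y_n$ and quadratic form
\[Q=x_1y_1+\dots+x_ny_n.\]
Let $B$ be the polar form of $Q$, and let $G$ be the group of all isometries of $(V,Q)$. For $u\in V$ write $\ell_u$ for the linear form $B(u,\cdot)$.

The cone $C=\{u\in V: Q(u)=0\}$ is an irreducible hypersurface whose only singular point is $0$. Hence $C$ and $C\times C$ are normal varieties. The coordinate ring $R=\bigoplus_d R_d$ of $C$ is a graded domain, and
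\begin{equation}\label{dimR}
\dim R_d=\binom{2n+d-1}{2n-1}-\binom{2n+d-3}{2n-1}.
\end{equation}

We call $(u,v,w)\in V^3$ a {\it standard triple} if
\[(\ell_u,\ell_v,\ell_w)=(x_1\circ g,\ x_2\circ g,\ y_1\circ g)\quad\text{for some } g\in G.\]
In this case $v+tw\in C$ and $B(u,v+tw)=t$ for all $t\in K$. By Witt's theorem, any two linearly independent orthogonal vectors $u,v\in C$ extend to a standard triple.

\begin{lemma}\label{divide}
Let $\Phi$ be a regular function on $C\times C$ and let $r\ge 0$. Suppose that the polynomial $\Phi(u,v+tw)\in K[t]$ is divisible by $t^r$ for every standard triple $(u,v,w)$. Then $\Phi=B^r\Psi$ for a regular function $\Psi$ on $C\times C$.
\end{lemma}
\begin{proof}
Let $Z$ be the zero set of $B$ in $C\times C$. Every component of $Z$ has dimension $4n-3$, while the linearly dependent pairs form a set of dimension $2n$. So the set $Z_0$ of independent pairs in $Z$ is dense in $Z$. Each $(u,v)\in Z_0$ is a smooth point of $C\times C$, and the curve $t\mapsto(u,v+tw)$ shows that the differential of $B$ is non-zero there. Thus $B$ vanishes to order one along every component of $Z$. By normality, a regular function that vanishes on $Z_0$ is divisible by $B$.

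Suppose that $\Phi=B^s\Psi$ with $\Psi$ regular and $s<r$. Then $t^{r-s}$ divides $\Psi(u,v+tw)$ for every standard triple. So $\Psi$ vanishes on $Z_0$ and is divisible by $B$. The lemma follows by induction on $s$.
\end{proof}

\section{The main theorem}\label{sec_main}

Let $\cO$ be an ovoid of $\Q^+(2n-1,p)$, so that $|\cO|=p^{n-1}+1$. We choose a rational vector for each point of $\cO$ and regard $\cO$ as a set of vectors. For a polynomial $f$ on $V$ put
\[S(f)=\sum_{z\in\cO}f(z).\]
We first show that $S$ vanishes on certain polynomials attached to generators. We do this over $\F_p$ and then over $K$.

\begin{lemma}\label{rational}
Let $\Pi$ be a rational generator, and let $f$ be a homogeneous polynomial of degree $p-1$ or $2p-2$ in the forms $\ell_u$, $u\in\Pi$. Then $S(f)=0$.
\end{lemma}
\begin{proof}
We work over $\F_p$ and view $f$ as a function on the dual space $\Pi^*$. This function is invariant under non-zero scalars and vanishes at $0$.

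Let $z_0$ be the point of $\cO$ in $\Pi$. It contributes $0$ to $S(f)$. Any other $z\in\cO$ determines a hyperplane $z^\perp\cap\Pi$ of $\Pi$ that does not contain $z_0$. Conversely, let $H$ be a hyperplane of $\Pi$ that does not contain $z_0$. The singular points of $H^\perp$ are those of $\Pi$ and of one further generator $\Pi'$, and $z_0\notin\Pi'$. As $\Pi'$ contains exactly one point of $\cO$, the hyperplane $H$ arises from exactly one $z$. Therefore
\[(p-1)S(f)=\sum_{\xi\in\Pi^*}f(\xi)-\sum_{\xi\in\Pi^*,\ \xi(z_0)=0}f(\xi).\]
Both sums are zero by Lemma \ref{poly}(ii), since $2p-2<(n-1)(p-1)$.
\end{proof}

\begin{lemma}\label{closure}
Lemma \ref{rational} holds for every totally singular $n$-dimensional subspace $\Pi$ of $V$, rational or not.
\end{lemma}
\begin{proof}
Put $e=(p-1)/2$ and write $\deg f=de$, where $d\in\{2,4\}$. Write $V=K^n\times K^n$. For an alternating $n\times n$ matrix $A$, the subspace $\Pi_A=\{(c,Ac):c\in K^n\}$ is totally singular. Consider the polynomial
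\[P(A,c_1,\dots,c_d)=S\Bigl(\prod_{i=1}^d\ell_{(c_i,Ac_i)}^{\,e}\Bigr).\]
We claim that $P=0$.

Fix linearly independent $c_1,\dots,c_d\in\F_p^n$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis, and choose $T\in\GL(n,p)$ with $T\varepsilon_i=c_i$ for $i\le d$. In terms of the alternating matrix $A'=T^{\top}AT$ we have $Ac_i=(T^{\top})^{-1}A'\varepsilon_i$. The variable $A'_{ij}$, $i<j$, can occur only in the $i$-th and $j$-th factors of the product. So $P$ has degree at most $2e=p-1$ in it. By Lemma \ref{rational}, $P$ vanishes for all rational $A'$. By Lemma \ref{poly}(i), it vanishes identically in $A$.

Now expand $P$ as a polynomial in the entries of $A$, and let $P_0(c_1,\dots,c_d)$ be one of the coefficients. It has degree at most $e$ in each coordinate, and it vanishes on all independent rational $d$-tuples. Let $\Delta$ be a $d\times d$ minor of the matrix with columns $c_1,\dots,c_d$; such a minor exists because $n\ge 4$. Then $P_0\Delta$ vanishes on all rational $d$-tuples and has degree at most $e+1\le p-1$ in each coordinate. Hence $P_0=0$, which proves the claim.

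By Lemma \ref{poly}(iii), every form of degree $de$ is a linear combination of products of $d$ $e$-th powers of linear forms. So the lemma holds for all the subspaces $\Pi_A$. These are dense in one of the two families of maximal totally singular subspaces, and the assertion is a closed condition on $\Pi$. Hence it holds for that whole family. For the other family, apply the same argument with $x_n$ and $y_n$ interchanged.
\end{proof}

\begin{definition}
\textup{Let $\cK$ be the space of forms $f$ of degree $2p-2$ on $V$ such that $S(f\circ g)=0$ for all $g\in G$.}
\end{definition}

The space $\cK$ is $G$-invariant and contains all multiples of $Q$ of degree $2p-2$. By Lemma \ref{closure}, it also contains every monomial of degree $2p-2$ that is divisible by none of the products $x_iy_i$. We use multi-index notation for monomials.

\begin{lemma}\label{step}
Let $\mu=x^\alpha y^\beta$ be a monomial of degree $2p-4$ and let $1\le i\le n$. If $\mu x_ix_j\in\cK$ for all $j\ne i$, then $(|\alpha|+n)\,\mu x_iy_i\in\cK$.
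\end{lemma}
\begin{proof}
For $j\ne i$ and $t\in K$, the substitution $x_i\mapsto x_i+ty_j$, $x_j\mapsto x_j-ty_i$ preserves $Q$. Since $K$ is infinite, we may take the coefficient of $t$. This shows that $\cK$ is invariant under the derivation $y_j\,\partial/\partial x_i-y_i\,\partial/\partial x_j$. Applying it to $\mu x_ix_j$ gives
\[(\alpha_i+1)\,\mu x_jy_j-(\alpha_j+1)\,\mu x_iy_i\in\cK.\]
This also holds trivially for $j=i$. Summing over all $j$, we obtain
\[(\alpha_i+1)\,\mu Q-(|\alpha|+n)\,\mu x_iy_i\in\cK,\]
and the lemma follows because $\mu Q\in\cK$.
\end{proof}

\begin{lemma}\label{low}
Assume $n\le p+1$. Every monomial of degree $2p-2$ whose total degree in $y_1,\dots,y_n$ is at most $n-4$ belongs to $\cK$.
\end{lemma}
\begin{proof}
We use induction on the total degree $s$ in $y_1,\dots,y_n$. Monomials divisible by no $x_iy_i$ lie in $\cK$, and this covers $s=0$. Any other monomial has the form $\mu x_iy_i$, where $\mu=x^\alpha y^\beta$ with $|\beta|=s-1$ and $|\alpha|=2p-3-s$. By induction, $\mu x_ix_j\in\cK$ for all $j$. Moreover,
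\[|\alpha|+n\equiv n-3-s\pmod p\qquad\text{and}\qquad 0<n-3-s<p.\]
Hence $\mu x_iy_i\in\cK$ by Lemma \ref{step}.
\end{proof}

We can now find the equation satisfied by $\cO$.

\begin{theorem}\label{main}
Let $p$ be a prime and $4\le n\le p+1$. For every ovoid $\cO$ of $\Q^+(2n-1,p)$ there is a form of degree $p-n+2$ over $\F_p$ that vanishes on $\cO$ and is not divisible by $Q$.
\end{theorem}
\begin{proof}
Put $r=n-3$ and $k=p-1-r=p-n+2$, so that $k\ge 1$. For $u,v\in C$ define
\[\Phi(u,v)=S(\ell_u^{p-1}\ell_v^{p-1})=\sum_{z\in\cO}B(u,z)^{p-1}B(v,z)^{p-1}.\]
Let $(u,v,w)$ be a standard triple, with corresponding isometry $g$. Then
\[\Phi(u,v+tw)=\sum_{s=0}^{p-1}\binom{p-1}{s}\,t^s\,S\bigl((x_1^{p-1}x_2^{p-1-s}y_1^s)\circ g\bigr).\]
The terms with $s<r$ vanish by Lemma \ref{low}. By Lemma \ref{divide}, we have $\Phi=B^r\Psi$ on $C\times C$. The coordinate ring of $C\times C$ is a bigraded domain, so $\Psi$ has bidegree $(k,k)$. Put
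\[\Theta=\Psi+B^k,\qquad\text{so that}\qquad B^r\Theta=\Phi+B^{p-1}.\]

{\it Step 1. We have $\Theta(z_0,v)=0$ for all $z_0\in\cO$ and $v\in C$.} Distinct points of $\cO$ are not orthogonal, so $B(z_0,z)^{p-1}=1$ for all $z\in\cO\setminus\{z_0\}$. Also $S(\ell_v^{p-1})=0$ by Lemma \ref{closure}. Hence
\[\Phi(z_0,v)=S(\ell_v^{p-1})-B(z_0,v)^{p-1}=-B(z_0,v)^{p-1}.\]
Thus $\ell_{z_0}^{\,r}\,\Theta(z_0,\cdot)=0$ in the domain $R$, and so $\Theta(z_0,\cdot)=0$.

{\it Step 2. The function $\Theta$ is not zero.} Suppose otherwise, so that $\Phi=-B^{p-1}$. Let $g\in G$, $j\ne 1$ and $t\in K$. The vectors $u,v$ defined by $\ell_u=x_1\circ g$ and $\ell_v=(y_1+tx_j)\circ g$ lie in $C$ and satisfy $B(u,v)=1$. Therefore
\[S\bigl((x_1^{p-1}(y_1+tx_j)^{p-1})\circ g\bigr)=-1.\]
The constant term in $t$ shows that $x_1^{p-1}y_1^{p-1}\notin\cK$. The linear term shows that $x_1^{p-1}x_jy_1^{p-2}\in\cK$ for all $j\ne 1$. Now Lemma \ref{step}, with $\mu=x_1^{p-2}y_1^{p-2}$ and $i=1$, gives $(n-2)\,x_1^{p-1}y_1^{p-1}\in\cK$. Since $0<n-2<p$, this is a contradiction.

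By the two steps, for a suitable $v\in C$ the function $\Theta(\cdot,v)$ is a non-zero element of $R_k$ that vanishes on $\cO$. Vanishing on $\cO$ is a system of linear equations over $\F_p$, so there is also a rational element with these properties.
\end{proof}

\begin{theorem}\label{five}
The quadric $\Q^+(9,5)$ has no ovoid. Consequently, $\Q^+(2n-1,5)$ has an ovoid if and only if $n\le 4$, and it has no $2$-ovoid if $n\ge 6$.
\end{theorem}
\begin{proof}
Let $\cO$ be as in Theorem \ref{main}, and let $\theta\in R_{p-n+2}$ be non-zero and vanish on $\cO$. Consider the evaluation map $R_{p-1}\to K^{\cO}$. As in \cite{BM}, the images of the forms $\ell_z^{p-1}$, $z\in\cO$, are the rows of the matrix $J-I$, where $J$ is the all-one matrix. This matrix has rank at least $|\cO|-1=p^{n-1}$. The kernel of the evaluation map contains $\theta R_{n-3}$, which has the same dimension as $R_{n-3}$. Hence
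\begin{equation}\label{bound}
p^{n-1}\le \dim R_{p-1}-\dim R_{n-3}.
\end{equation}
For $n=p=5$, formula \eqref{dimR} gives $\dim R_4=715-55=660$ and $\dim R_2=54$. Then \eqref{bound} reads $625\le 606$, which is false. So $\Q^+(9,5)$ has no ovoid.

By projection, $\Q^+(2n-1,5)$ has no ovoid for $n\ge 5$. On the other hand, $\Q^+(7,5)$ has an ovoid \cite{Kantor}, and therefore so do the hyperbolic quadrics of smaller rank. Finally, let $\cM$ be a $2$-ovoid of $\Q^+(2n-1,5)$ and let $z\in\cM$. Every generator through $z$ contains exactly one more point of $\cM$. These points project from $z$ onto an ovoid of $\Q^+(2n-3,5)$, and so $n\le 5$.
\end{proof}

\section{The construction in $\Q(8,q)$}\label{sec_constr}

Now let $q$ be any prime power. As in \cite{PZ}, we identify the points of $\PG(8,q)$ with the non-zero $3\times 3$ matrices over $\F_q$, up to scalars. The parabolic quadric $\Q(8,q)$ is the zero set of
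\[\sigma(X)=\sum_{i<j}(X_{ii}X_{jj}-X_{ij}X_{ji}),\]
which is the coefficient of $T$ in the characteristic polynomial $\det(TI-X)$. The group $\PGL(3,q)$ acts on $\Q(8,q)$ by conjugation. For $a\in\F_q$ set
\begin{align*}
g_a(T)&=T^2-(1-a)T-a(1-a),\\
\cM_a&=\{\langle X\rangle\in\Q(8,q):\ \det(X-a\,\tr(X)I)=0\}.
\end{align*}
Clearly $\cM_a$ is invariant under $\PGL(3,q)$.

\begin{lemma}\label{exists}
If $q>2$, then $g_a$ is irreducible over $\F_q$ for some $a\in\F_q$.
\end{lemma}
\begin{proof}
For $a\ne 1$, the polynomial $g_a$ is irreducible if and only if $T^2-T-b$ is, where $b=a/(1-a)$. Here $b$ runs through $\F_q\setminus\{-1\}$. There are $\lfloor q/2\rfloor$ elements $b\in\F_q$ for which $T^2-T-b$ is irreducible, which suffices for $q\ge 4$. For $q=3$ take $b=1$.
\end{proof}

\begin{theorem}\label{constr}
If $g_a$ is irreducible over $\F_q$, then $\cM_a$ is a $(q^2+q+1)$-ovoid of $\Q(8,q)$ that spans $\PG(8,q)$. In particular, for every $q>2$ there is such a $(q^2+q+1)$-ovoid admitting $\PGL(3,q)$.
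\end{theorem}
\begin{proof}
For a point $\langle v\rangle$ of $\PG(2,q)$ define
\[W_v=\{X: Xv=a\,\tr(X)v\},\qquad L_v=\{X: Xv=0,\ \mathrm{im}\,X\subseteq\langle v\rangle\}.\]
Take $v$ as the first basis vector, and note that $a\ne 1$. Then $W_v$ consists of the matrices
\[X=\begin{pmatrix} at & *\\ 0 & A\end{pmatrix},\qquad \tr(A)=(1-a)t,\]
where $A$ is an arbitrary $2\times 2$ matrix. The $2$-dimensional subspace $L_v$ is given by $A=0$. On $W_v$ we have
\[\sigma(X)=-\bigl(A_{11}^2-(1-a)A_{11}t-a(1-a)t^2\bigr)-A_{12}A_{21}.\]
Since $g_a$ is irreducible, $L_v$ is the radical of $W_v$ and the form induced on $W_v/L_v$ is elliptic. Thus $W_v/L_v$ is a hyperplane of $L_v^\perp/L_v$ that contains no line of the quotient quadric $\Q(4,q)$.

Let $\Pi$ be a generator of $\Q(8,q)$. The image of $\Pi\cap L_v^\perp$ in $L_v^\perp/L_v$ is a line of $\Q(4,q)$, so it meets $W_v/L_v$ in exactly one point. Therefore $\dim(\Pi\cap W_v)=\dim(\Pi\cap L_v)+1$. In terms of numbers of projective points,
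\begin{equation}\label{local}
|\Pi\cap W_v|=1+q\,|\Pi\cap L_v|.
\end{equation}

Let $\Gamma$ be the set of points given by nilpotent matrices of rank one. It is the disjoint union of the lines $L_v$. Let $\langle X\rangle\in\cM_a$.
\begin{itemize}
\item If $\tr(X)\ne 0$, scale $X$ to have trace $1$. Its characteristic polynomial is then $(T-a)g_a(T)$, so $X$ lies in exactly one $W_v$.
\item If $\tr(X)=0$, then $X$ is nilpotent. It lies in one $W_v$ if it has rank two, and in $q+1$ of them if it has rank one.
\end{itemize}
Points of $\Q(8,q)$ outside $\cM_a$ lie in no $W_v$. Summing \eqref{local} over all $\langle v\rangle$ therefore gives
\[|\Pi\cap\cM_a|+q\,|\Pi\cap\Gamma|=q^2+q+1+q\,|\Pi\cap\Gamma|.\]
Hence $\cM_a$ is a $(q^2+q+1)$-ovoid.

In terms of the matrix units $E_{ij}$, the set $\Gamma\subseteq\cM_a$ contains $E_{ij}$ and $E_{ii}-E_{ij}+E_{ji}-E_{jj}$ for $i\ne j$. These span the matrices of trace zero. The set $\cM_a$ also contains the companion matrix of $(T-a)g_a(T)$, which has trace $1$. So $\cM_a$ spans $\PG(8,q)$. The last assertion follows from Lemma \ref{exists}.
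\end{proof}

\begin{remark}
\textup{The set $\Gamma$ is the point set of the thin hexagon used in \cite{PZ}. If no symmetry is required, an example lying in no hyperplane can also be obtained from a section $\Q^-(7,q)$ by exchanging a cone, in the manner of \cite{Kelly} and \cite[Section 4.1]{PZ}. The point of Theorem \ref{constr} is that the whole group $\PGL(3,q)$ is kept. The case $q=2$ is a real exception for our family, in agreement with the computation in \cite{PZ}, since no $g_a$ is then irreducible.}
\end{remark}

\section{Concluding remarks}\label{concluding}

\subsection{Sharpness}
For $(n,p)=(4,3)$, Theorem \ref{main} says that every ovoid of $\Q^+(7,3)$ lies in a hyperplane, and \eqref{bound} holds with equality: $27=35-8$.

For $(n,p)=(4,5)$ the theorem gives a cubic, and this degree cannot be lowered. Consider the following form of the binary ovoid of \cite{CKW}. It consists of the $126$ vectors $(1,\rho)$ modulo $5$, where $\rho$ is a root of $E_7$, on the quadric $w\cdot w-2t^2=0$. Suppose that a quadratic form $ct^2+t\lambda(w)+\gamma(w)$ vanishes on it. Replacing $\rho$ by $-\rho$ shows that $\lambda=0$ and that $\gamma=-c$ on all roots. The sums of simple roots along paths in the Dynkin diagram are roots, and the values on these sums determine $\gamma$. So the form is a multiple of $w\cdot w-2t^2$.

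\subsection{A link with two other open cases}
The existence of ovoids is open in general for $\Q^+(7,q^2)$ with $p\ge 5$. It is also open for $\cH(5,q^2)$, apart from the non-existence result for $q=2$ in \cite{DBM}. Both problems are tied to $\Q^+(9,q)$. The first construction below is modelled on the lifting of spreads due to Hiramine, Matsumoto and Oyama \cite{HMO}.

\begin{proposition}\label{lift}
If $\Q^+(9,q)$ has an ovoid, then so do $\Q^+(7,q^2)$ and $\cH(5,q^2)$.
\end{proposition}
\begin{proof}
Let $Q_0$ be a hyperbolic form on $\F_q^{2d}$. The points of $\Q^+(2d+1,q)$ not collinear with a fixed point can be written as $(1,s,-Q_0(s))$, and two of them are orthogonal exactly when $Q_0(s-s')=0$. So $\Q^+(2d+1,q)$ has an ovoid if and only if there is a set of $q^d$ vectors in $\F_q^{2d}$ whose non-zero differences are all non-singular. By hypothesis, every $8$-dimensional hyperbolic space over $\F_q$ contains such a set $D$ of size $q^4$.

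Let $\lambda:\F_{q^2}\to\F_q$ be $\F_q$-linear with kernel $\F_q$, and let $Q_2$ be a hyperbolic form on $\F_{q^2}^4$. Then $\lambda\circ Q_2$ is hyperbolic over $\F_q$, and we choose $D$ for this form. Let $Q_1$ be an anisotropic binary form over $\F_q$. It becomes hyperbolic over $\F_{q^2}$, so $Q_1+Q_2$ is hyperbolic on $\F_{q^2}^6$. Suppose that $(b,s),(b',s')\in\F_q^2\times D$ satisfy
\[Q_1(b-b')+Q_2(s-s')=0.\]
Applying $\lambda$ gives $s=s'$, and then $b=b'$. As $|\F_q^2\times D|=q^6$, we obtain an ovoid of $\Q^+(7,q^2)$.

Next let $h$ be a non-degenerate Hermitian form on $\F_{q^2}^4$. The form $s\mapsto h(s,s)$ is hyperbolic over $\F_q$, and we choose $D$ for it. Define $\cH(5,q^2)$ by the form
\[\bigl((c,s,t),(c',s',t')\bigr)\mapsto c\,t'^{\,q}+t\,c'^{\,q}+h(s,s').\]
Take the point $(0,0,1)$ and the $q^5$ points $(1,s,t)$ with $s\in D$ and $t+t^q+h(s,s)=0$. The product of $(1,s,t)$ and $(1,s',t')$ has trace $-h(s-s',s-s')$, and it equals $t-t'$ when $s=s'$. So these $q^5+1$ isotropic points are pairwise non-orthogonal, and they form an ovoid.
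\end{proof}

\subsection{What remains open}
We have not decided the existence of ovoids of $\Q^+(9,q)$ in general, nor any open case of $\Q^+(7,q)$. Our argument needs the field to be prime, and in rank $5$ the inequality \eqref{bound} gives no contradiction for $p\ge 7$. By Theorem \ref{main}, an ovoid of $\Q^+(9,7)$ would have to lie on a quartic that does not contain the quadric.

\begin{problem}
Show that $\Q^+(9,7)$ has no ovoid, and extend Theorem \ref{five} to all fields of characteristic $5$.
\end{problem}

\end{document}
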